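\documentclass{amsart}
\usepackage{amssymb}
\title[Stable rank and nilpotent groups]{On the stable rank of nilpotent group $C^*$-algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\acsr}{acsr}
\DeclareMathOperator{\Lg}{Lg}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ng and Sudo on the stable rank and absolute connected stable rank of the $C^*$-algebra of a finitely generated two-step nilpotent group. It consists of a gluing argument on the circle and a count of words, and uses no structure theory for primitive ideals or noncommutative tori. It also removes the parity condition from their formula for the stable rank, and it extends to all finitely generated nilpotent groups.
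\end{abstract}

\maketitle

\section{Introduction}

The stable rank of a $C^*$-algebra, defined by Rieffel \cite{R}, generalizes the number $\lfloor \dim X/2\rfloor+1$ attached to a compact space $X$.

For nilpotent groups, the stable rank of the group $C^*$-algebra tends to be determined by the one-dimensional representations. Sudo and Takai \cite{ST} proved this for simply connected nilpotent Lie groups, and Archbold and Kaniuth \cite{AK} for almost connected nilpotent groups. In the discrete case, Ng and Sudo treated the Heisenberg groups in \cite{NS1}, and all finitely generated, torsion-free, two-step nilpotent groups in \cite{NS2}.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{NS2}, in the following sharper form. We write $I=[0,1]$.

\begin{thm}\label{main}
Let $\Gamma$ be a finitely generated group whose commutator subgroup $\Gamma'$ is central. Let $(\widehat\Gamma)_1$ be its space of one-dimensional representations, and let $b=\operatorname{rank}(\Gamma/\Gamma')=\dim(\widehat\Gamma)_1$. Then for every $m\geq0$,
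\begin{equation}\label{formula}
\sr\big(C(I^m,C^*(\Gamma))\big)=\Big\lfloor\frac{b+m}{2}\Big\rfloor+1 .
\end{equation}
In particular,
\begin{enumerate}
\item $\acsr(C^*(\Gamma))=\acsr\big(C((\widehat\Gamma)_1)\big)$, and
\item $\sr(C^*(\Gamma))=\sr\big(C((\widehat\Gamma)_1)\big)$.
\end{enumerate}
\end{thm}

Here $\acsr$ is Nistor's absolute connected stable rank, which equals $\sr(C(I,A))$ for a unital $C^*$-algebra $A$ \cite{N}. For torsion-free $\Gamma$, Theorem 1.1 of \cite{NS2} asserts (1), asserts (2) when $b$ is even, and in general allows the left side of (2) to exceed the right side by at most $1$. All three assertions are contained in Theorem \ref{main}.

The proof in \cite{NS2} combines an estimate for operator fields over metric spaces, the description of the primitive ideal space of $C^*(\Gamma)$, the approximate divisibility of simple noncommutative tori \cite{BKR}, and a theorem on the stable rank of extensions. We use none of these. Our first tool is the following estimate.

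\begin{thm}\label{fibres}
Let $z_1,\dots,z_k$ be central unitaries in a unital $C^*$-algebra $A$, and let $D$ be a dense subset of the unit circle $\T$. For $\lambda\in\T^k$, let $A_\lambda$ be the quotient of $A$ by the closed ideal generated by the elements $z_j-\lambda_j$, and let $\nu(\lambda)$ be the number of indices $j$ with $\lambda_j\in D$. Then for every $m\ge0$,
\[
\sr\big(C(I^m,A)\big)\leq\sup_{\lambda\in\T^k}\sr\big(C(I^{m+\nu(\lambda)},A_\lambda)\big).
\]
\end{thm}

For $D=\T$ this is essentially \cite[Corollary 2.2]{NS1}. The idea of joining local approximants by paths comes from that paper, and the connectedness argument behind it is Nistor's \cite[Lemma 2.4]{N}. What we add is that the joins need only be made at points of $D$. If $D$ consists of the non-roots of unity, the rational fibres of $C^*(\Gamma)$ acquire no extra dimensions. They therefore need not be sorted by the size of their representations, as they are in \cite{NS2}.

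Our second tool, Lemma \ref{irrational}, shows that extra dimensions do no harm in the remaining fibres. For simple noncommutative tori its conclusion is the upper bound in \cite[Lemma 2.3]{NS2}, and much more is now known about the regularity of such algebras \cite{EV}. Our proof is direct. Polynomial growth forces a relation between two given elements, and this relation serves as a resultant for a small perturbation of them. The counting is the familiar argument that a domain of subexponential growth is an Ore domain (compare \cite{J}). The use of almost central powers of generators goes back to Blackadar, Kumjian and R\o rdam \cite{BKR}.

After the proof we record two by-products. Formula \eqref{formula} holds in every nilpotency class, a result for which we know no earlier source. The operator field estimate of \cite{NS2} also follows quickly from Theorem \ref{fibres}.

For a unital $C^*$-algebra $A$, we give $A^n$ the maximum norm. A tuple $c\in A^n$ is \emph{unimodular} if its entries generate $A$ as a left ideal, or equivalently if $\sum c_i^*c_i$ is invertible. Such tuples form an open set $\Lg_n(A)$, and $\sr(A)\le n$ means that this set is dense. The zero algebra has stable rank $1$. We write $[g,h]=ghg^{-1}h^{-1}$.

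\section{Main results}

We quote three basic facts from \cite[Theorem 4.3, Proposition 1.7, Theorem 6.1]{R}: stable rank does not increase on passing to a quotient, $\sr(C(X))=\lfloor\dim X/2\rfloor+1$ for compact $X$, and $\sr(M_r(A))\leq\sr(A)$. The last two give
\begin{equation}\label{findim}
\sr\big(C(I^l,F)\big)\leq\lfloor l/2\rfloor+1\quad\text{for every finite-dimensional $C^*$-algebra }F.
\end{equation}
We also use that finitely generated nilpotent groups have polynomial growth \cite{W}. Theorem \ref{main} needs only the two-step case, which is elementary. There, a word of length $d$ in generators $g_1,\dots,g_r$ can be rewritten as $\prod_i g_i^{k_i}\prod_{i<j}[g_i,g_j]^{k_{ij}}$ with $|k_i|\le d$ and $|k_{ij}|\le d^2$.

\begin{lem}\label{circle}
Let $z$ be a central unitary in a unital $C^*$-algebra $A$, and put $A_t=A/\overline{(z-t)A}$ for $t\in\T$. Suppose that $\sr(A_t)\le n$ for all $t$, and that $\sr(C(I,A_t))\leq n$ for all $t$ in a dense set $D\subseteq\T$. Then $\sr(A)\leq n$.
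\end{lem}

\begin{proof}
Call $c\in A^n$ \emph{good at $t$} if its image in $A_t^n$ is unimodular, or equivalently if $(c_1,\dots,c_n,z-t)\in\Lg_{n+1}(A)$. This is an open condition on the pair $(c,t)$. A tuple that is good at every $t$ is unimodular. Indeed, if $x=\sum c_i^*c_i$ is not invertible, then some character of $C^*(x,z)$ vanishes on $x$, and $c$ is not good at the value of that character on $z$.

Let $U\subseteq A^n$ be an open ball with centre $a$. We must find a unimodular tuple in $U$. Let $U_t$ be the open set of elements of $U$ that are good at $t$. It is nonempty, because the image of $U$ in $A_t^n$ is open and $\sr(A_t)\le n$.

For $t\in D$, the set $U_t$ is path connected. To see this, take $c,c'\in U_t$, and consider the paths in $U$ that start in the path component of $c$ in $U_t$ and end in that of $c'$. They form an open subset of $C(I,A)^n$, which contains the segment from $c$ to $c'$. The image of this subset in $C(I,A_t)^n$ is nonempty and open, so it contains a unimodular tuple. Thus one of these paths lies in $U_t$, and the two components coincide.

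By compactness, we can cut $\T$ at finitely many points of $D$ into closed arcs, and choose for each arc an element of $U$ that is good at all its points. At each cut point $t$, join the elements chosen for the two adjacent arcs by a path in $U_t$. Since the path is compact, it lies in $U_s$ for all $s$ in a small closed arc centred at $t$. Take these small arcs disjoint. Let $f\colon\T\to U$ run through the corresponding path on each small arc, and equal the chosen elements elsewhere. Then $f$ is continuous, and $f(s)\in U_s$ for every $s$.

Let $\Phi\colon C(\T,A)=C(\T)\otimes A\to A$ be the $*$-homomorphism with $\Phi(\varphi\otimes y)=\varphi(z)y$, and apply it to $f$ entrywise. The tuples $\Phi(f)$ and $f(s)$ have the same image in $A_s^n$, as one checks on elementary tensors. So $\Phi(f)$ is good at every $s$, and hence unimodular. It lies in $U$ because $\|\Phi(f)-a\|\leq\max_s\|f(s)-a\|$.
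\end{proof}

\begin{proof}[Proof of Theorem \ref{fibres}]
We use induction on $k$, the case $k=0$ being trivial. Let $n$ be the supremum, which we may assume finite, and put $A_t=A/\overline{(z_1-t)A}$. Apply the induction hypothesis to $A_t$ and the images of $z_2,\dots,z_k$. For $t\notin D$ it gives $\sr(C(I^m,A_t))\le n$. For $t\in D$ it gives $\sr(C(I^{m+1},A_t))\le n$, and hence also $\sr(C(I^m,A_t))\le n$. Now apply Lemma \ref{circle} to the central unitary $z_1$ of $C(I^m,A)$, for which the fibres are the algebras $C(I^m,A_t)$.
\end{proof}

The next lemma turns a relation between two elements into a unimodular perturbation of them.

\begin{lem}\label{resultant}
Let $B$ be a unital $C^*$-algebra, let $y_1,y_2\in B$, and let $v\in B$ be a unitary with $y_iv=\omega vy_i$ for $i=1,2$, where $\omega\in\T$ is not a root of unity. Suppose that for some $d\geq1$ there is a relation
\[
\sum_{w\in\{1,2\}^d}\alpha_w\,y_{w_1}\cdots y_{w_d}=0
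\]
with complex coefficients that are not all zero. Then $(y_1,y_2)$ lies in the closure of $\Lg_2(B)$.
\end{lem}

\begin{proof}
Fix $w'$ with $\alpha_{w'}\ne0$. The points $1,\omega,\dots,\omega^{d-1}$ are distinct, so there are polynomials $f_1,f_2$ such that $f_i(\omega^{j-1})$ is $1$ if $w'_j=i$ and $0$ otherwise. The polynomial
\[
Q(\zeta)=\sum_w\alpha_w\prod_{j=1}^d f_{w_j}(\omega^{j-1}\zeta)
\]
is nonzero, since $Q(1)=\alpha_{w'}$. Choose $\rho>0$ such that $Q$ has no zero of modulus $\rho$, and put $x=\rho v$. Then $Q(x)$ is invertible.

Given $\epsilon>0$, let $L$ be the left ideal generated by $y_1-\epsilon f_1(x)$ and $y_2-\epsilon f_2(x)$. Modulo $L$,
\[
y_{w_1}\cdots y_{w_j}\equiv\epsilon\,y_{w_1}\cdots y_{w_{j-1}}f_{w_j}(x)
=\epsilon f_{w_j}(\omega^{j-1}x)\,y_{w_1}\cdots y_{w_{j-1}} .
\]
Using this for $j=d,\dots,1$ gives $y_{w_1}\cdots y_{w_d}\equiv\epsilon^d\prod_j f_{w_j}(\omega^{j-1}x)$. The relation now shows that $\epsilon^dQ(x)\in L$, so $L=B$. Thus $(y_1-\epsilon f_1(x),\,y_2-\epsilon f_2(x))$ is unimodular for every $\epsilon>0$.
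\end{proof}

\begin{lem}\label{irrational}
Let $A$ be a nonzero $C^*$-algebra generated by a finitely generated nilpotent group $G$ of unitaries. Suppose that some $h\in G$ satisfies $gh=\chi(g)hg$ for all $g\in G$, where the $\chi(g)$ are scalars, not all roots of unity. Then $\sr(C(I^l,A))\leq2$ for every $l\geq 0$.
\end{lem}

\begin{proof}
After adjoining to $G$ the $l$ central unitaries $s\mapsto e^{is_j}$, the algebra $C(I^l,A)$ satisfies the same hypotheses. So we may assume that $l=0$.

Fix $g_0\in G$ such that $\omega=\chi(g_0)$ is not a root of unity. The map $\chi$ is a character of $G$. By the pigeonhole principle, applied to the values of its powers on a finite generating set, there are integers $p_j\geq1$ with $\chi^{p_j}\to1$ pointwise. The powers of $\omega^{p_j}$ are dense in $\T$, so there are integers $q_j$ with $\omega^{p_jq_j}\to\omega$. Let $B=\ell^\infty(\N,A)/c_0(\N,A)$, which contains $A$ as the constant sequences. Let $u,v\in B$ be the classes of $(g_0^{q_j})_j$ and $(h^{p_j})_j$. Since $g^qh^p=\chi(g)^{pq}h^pg^q$, we see that
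\[
v\text{ commutes with }A,\qquad uv=\omega vu .
\]

Let $a_1,a_2$ lie in the linear span of $G$, which is dense in $A$, and put $y_i=ua_i$. Then $y_iv=\omega vy_i$. The group $H$ generated by $G$ and $u$ lies in a homomorphic image of $G^{\N}$. It is therefore nilpotent, of class at most that of $G$, and has polynomial growth. Choose a finite set $S\subseteq H$ whose span contains $y_1$ and $y_2$. The $2^d$ words of length $d$ in $y_1,y_2$ lie in the span of $S^d$, and $|S^d|<2^d$ for large $d$. So these words are linearly dependent, and Lemma \ref{resultant} applies to $(y_1,y_2)$.

Multiplying on the left by $u^*$, we obtain tuples $c\in\Lg_2(B)$ arbitrarily close to $(a_1,a_2)$. Lift $c$ to a bounded sequence in $A^2$, and lift an identity $r_1c_1+r_2c_2=1$ along with it. All sufficiently late terms of the sequence are then unimodular and within $\|c-(a_1,a_2)\|+\epsilon$ of $(a_1,a_2)$, for any given $\epsilon>0$. Hence $\Lg_2(A)$ is dense in $A^2$.
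\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $A=C^*(\Gamma)$ and $n=\lfloor(b+m)/2\rfloor+1$. The algebra $C(I^m\times(\widehat\Gamma)_1)$ has stable rank $n$ and is a quotient of $C(I^m,A)$. So \eqref{formula}, and with it (1) and (2), will follow from $\sr(C(I^m,A))\le n$.

\emph{Case 1: $\Gamma'$ is finite.} Every conjugacy class is finite, so the centralizer of each generator has finite index, and hence so does the centre $Z$. The map $Z\to\Gamma/\Gamma'$ has finite kernel and cokernel, so $Z$ has rank $b$. Choose $z_1,\dots,z_b\in Z$ generating a subgroup of finite index in $\Gamma$. Each $A_\lambda$ is spanned by the images of finitely many coset representatives. Theorem \ref{fibres} with $D=\T$, together with \eqref{findim}, gives the bound $n$.

\emph{Case 2: $\Gamma'$ is infinite.} The commutator map induces a surjection $\bigwedge^2(\Gamma/\Gamma')\to\Gamma'$, so $b\geq2$ and $n\geq2$. Let $z_1,\dots,z_k$ be the commutators of pairs from a finite generating set of $\Gamma$. They are central and generate $\Gamma'$. Let $D\subseteq\T$ be the set of non-roots of unity. By Theorem \ref{fibres}, it suffices to show that $\sr(C(I^{m+\nu(\lambda)},A_\lambda))\le n$ whenever $A_\lambda\neq0$.

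If $\nu(\lambda)>0$, then all commutators of elements of $\Gamma$ are scalars in $A_\lambda$, and one of them is not a root of unity. Lemma \ref{irrational} gives the bound $2\le n$.

If $\nu(\lambda)=0$, choose $q\ge1$ with $\lambda_j^q=1$ for all $j$, and put $N=\langle z_1^q,\dots,z_k^q\rangle$. Then $A_\lambda$ is a quotient of $C^*(\Gamma/N)$. The group $\Gamma/N$ has finite commutator subgroup and the same abelianization as $\Gamma$, so Case 1 gives the bound $n$.
\end{proof}

This completes the proof of the main theorem. We close with the two by-products.

\begin{thm}
Formula \eqref{formula} holds for every finitely generated nilpotent group $\Gamma$.
\end{thm}

\begin{proof}
We use induction on the Hirsch length. The lower bound and Case 1 above did not use that $\Gamma'$ is central, so suppose that $\Gamma'$ is infinite. Then $b\ge2$. Otherwise $\Gamma'/[\Gamma',\Gamma]$ would be finite, as in Case 2, and so would every later factor of the lower central series \cite[5.2.5]{Ro}.

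Let $Z$ be the centre of $\Gamma$. By Schur's theorem, the finitely generated nilpotent group $\Gamma/Z$ is infinite, so it has a central element $hZ$ of infinite order \cite[10.1.4, 5.2.22]{Ro}. The map $g\mapsto[g,h]$ is a homomorphism from $\Gamma$ to $Z\cap\Gamma'$. Its image is infinite, because $[g,h]^q=[g,h^q]$ and $h^q\notin Z$ for $q\geq1$. Repeat Case 2 with $z_j=[g_j,h]$, where $g_1,\dots,g_k$ generate $\Gamma$. If $\nu(\lambda)>0$, Lemma \ref{irrational} applies to the image of $h$. If $\nu(\lambda)=0$, then $N$ is an infinite central subgroup contained in $\Gamma'$, and the induction hypothesis applies to $\Gamma/N$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.2]{NS2}}]
Let $J$ be a maximal full algebra of operator fields, with fibres $J_x$, over a $\sigma$-compact, locally compact metric space $X$ of dimension $k$. Then $\sr(J)\le\sup_{x}\sr(C(I^k,J_x))$.
\end{thm}

\begin{proof}
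Since $J$ need not be unital, we begin with a remark on ideals. Put $e=(1,0,\dots,0)$. A closed ideal $J$ of a unital $C^*$-algebra $A$ has $\sr(J)\le n$ exactly when the unimodular tuples are dense in $e+J^n$. Indeed, unimodularity can be tested in $J+\C1$, and any nonzero scalar part can be moved to $e$ by a matrix in $GL_n(\C)$, which can be taken near the identity if the scalar part is near $e$. Consequently, Lemma \ref{circle} and Theorem \ref{fibres} hold with $A$ and $A_\lambda$ replaced by $J$ and its image $J_\lambda$ in $A_\lambda$. The proofs are the same, with $U$ a ball in $e+J^n$.

If $X$ is not compact, add a point at infinity with zero fibre. We may thus assume that $X$ is compact, metrizable and $k$-dimensional. Then $J$ is an ideal in the unital algebra $A=J+C(X)1$, whose fibres are the $J_x$ with a new unit adjoined. By a theorem of Hurewicz \cite{H}, there is a continuous map $\phi\colon X\to I^k$ whose nonempty point inverses are zero-dimensional. Take $z_j=e^{i\phi_j}$ and $D=\T$. Each nonzero $J_\lambda$ is the restriction of $J$ to a point inverse $F$, so it suffices to bound $\sr(C(I^k,J|_F))$ by $n=\sup_x\sr(C(I^k,J_x))$, which we may assume finite.

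Let $U$ be an open ball in $e+C(I^k,J|_F)^n$. For each $x\in F$, some element of $U$ is unimodular at $x$, and hence at all points near $x$. Patch finitely many of these elements over a clopen partition of $F$. The result lies in $U$ and is unimodular at every point of $F$, so it is unimodular.
\end{proof}

\end{document}
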